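\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
{\theorembodyfont{\slshape}
  \newtheorem{thm}{Theorem.}[section]
  \newtheorem{lemma}[thm]{Lemma.}
  \newtheorem{cor}[thm]{Corollary.}
}
\numberwithin{equation}{section}
\newcommand{\pf}[1][Proof.]{\noindent{\it #1}\ }
\newcommand{\qed}{\nobreak\qquad${\scriptstyle\blacksquare}$\par\medskip}
\def\C{{\mathbb C}}\def\N{{\mathbb N}}\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}\def\E{{\mathbb E}}
\def\CB{{\mathcal B}}\def\CD{{\mathcal D}}\def\CH{{\mathcal H}}
\def\CN{{\mathcal N}}\def\CR{{\mathcal R}}
\def\unit{{\bf 1}}\def\d{{\rm d}}\def\eps{\varepsilon}
\def\<{\langle}\def\>{\rangle}
\def\Tr{{\rm Tr}}\def\tr{{\rm tr}}\def\T{{\rm T}}\def\vol{{\rm vol}}
\def\lchi{\underline{\chi}}

\begin{document}

\title{\bf Semicircularity, Determinants and\\ Monotonicity of Microstates Free Entropy}
\author{Claude}
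\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For one variable, free entropy increases along the free central limit
theorem (Shlyakhtenko), and strictly so unless the variable is semicircular
(Schultz). Both proofs use an integral formula which is now known to fail for the
microstates entropy $\chi$ of several variables. We give a substitute. To each
normalized free convolution power of a $d$-tuple we attach a positive $d\times d$
matrix of operators, and we bound $\chi$ from above and, for Connes embeddable
tuples, from below by Fuglede--Kadison determinants of these matrices. The upper
bound is an identity for a class of free Gibbs laws with convex potentials. It
follows that Schultz's theorem holds for $\chi$ in any number of variables, and
that for embeddable tuples $\chi$ and the free Fisher information become finite at
the same point of the free convolution semigroup.
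\end{abstract}

\section{Introduction.}

The Shannon entropy of the normalized sum of $n$ i.i.d.\ random variables is
nondecreasing in $n$ (cf.\ \cite{ABBN}). D.~Shlyakhtenko \cite{Sh} obtained the same
result for the free entropy of one self-adjoint variable, and H.~Schultz \cite{Sc}
showed that in either setting a finite entropy can stall only at the limit law.
These arguments compare Fisher informations and then integrate along the heat flow.

For several non-commuting variables the last step is not available. Let
$X=(x_1,\ldots,x_d)$ be a tuple of self-adjoint elements in a von Neumann algebra
with faithful normal tracial state $\tau$. Let $\Gamma_R(X;m,N,\eps)$ be the set of
$d$-tuples of self-adjoint $N\times N$ matrices of norm at most $R$ whose moments of
degree at most $m$, taken in the normalized trace $\tr$, are within $\eps$ of those
of $X$. Voiculescu's microstates free entropy (cf.\ \cite{V2}) is
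\begin{equation}\label{chi}
\chi(X)=\sup_R\,\inf_{m,\eps}\,\limsup_{N\to\infty}
\Big(\frac1{N^2}\log\vol\,\Gamma_R(X;m,N,\eps)+\frac d2\log N\Big),
\end{equation}
where the volume comes from the Euclidean norm $(\sum_j\Tr A_j^2)^{1/2}$. We write
$\lchi(X)$ for the same expression with $\liminf$, and we call $X$ {\it embeddable}
if for some $R$ and all $m,\eps$ these sets are non-empty for large $N$. The
conjugate variables of $X$ (cf.\ \cite{V5}) are the $\xi_j\in L^2(W^*(X))$ such that
\begin{equation}\label{conj}
\tau(\xi_jf(X))=(\tau\otimes\tau)(\partial_jf(X))
\end{equation}
for all polynomials $f$, where $\partial_j$ is the derivation with
$\partial_jx_i=\delta_{ij}\unit\otimes\unit$. The free Fisher information is
$\Phi^*(X)=\sum_j\|\xi_j\|_2^2$, or $\infty$ if the $\xi_j$ do not exist.

Integrating $\Phi^*$ along the free heat flow gives a quantity $\chi^*$, and
$\chi\le\chi^*$ by \cite{BCG}. It was recently shown that
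$-\infty<\chi<\chi^*$ can occur (cf.\ \cite{O} and also \cite{J2}). There is also no
joint density from which $\chi$ could be computed, a difficulty stressed in
\cite{GS}. In this paper we show that the free central limit theorem itself supplies
a replacement for the density.

For real $k\ge1$ let $X^{(k)}$ be a tuple whose free cumulants of order $m$ are
$k^{1-m/2}$ times those of $X$. For $k\in\N$ this is the normalized sum of $k$ free
copies of $X$. For $k>1$ we define a positive element
$\Sigma(X^{(k)})$ of $M_d(W^*(X^{(k)}))$, the {\it local covariance}. For example, if
$X'$ is a free copy of $X$ and $X^{(2)}=\frac{X+X'}{\sqrt2}$, then
\begin{equation}\label{two}
\Sigma(X^{(2)})_{ij}=\tfrac12\,E_{W^*(X+X')}\big((x_i-x_i')(x_j-x_j')\big).
\end{equation}
With $\T=\Tr\otimes\tau$ we put
\[
\sigma(X^{(k)})=\frac d2\log(2\pi e)+\frac12\,\T\big(\log\Sigma(X^{(k)})\big).
\]
No matrices enter this definition. Our main result (Theorems~\ref{upper} and
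\ref{lower}) is that
\begin{equation}\label{main}
\chi(X)\le\int_1^\infty\sigma(X^{(u)})\,\frac{2\,\d u}{u^3}
\qquad\text{and}\qquad
\lchi(X^{(k)})\ge\sigma(X^{(k)}),\quad k>1,
\end{equation}
the first inequality for every tuple and the second for every embeddable tuple.
We draw four conclusions in Section~5.

First, $\chi(X^{(k)})$ is strictly increasing in $k$ wherever it is finite, unless
$X$ is a semicircular family. That it is nondecreasing was proven by D.~Jekel in the
appendix to \cite{ST}; the cases of equality are determined in \cite{Sc} and
\cite{ST} for $d=1$ only.

Second, an embeddable tuple has a threshold $k_0$ such that $\lchi(X^{(k)})$,
$\chi(X^{(k)})$ and $\Phi^*(X^{(k)})$ are all infinite for $k<k_0$ and all finite for
$k>k_0$. In particular, $\chi(X)>-\infty$ implies $\Phi^*(X+X')<\infty$.

Third, \eqref{main} estimates $\chi$ from both sides with constants independent of
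$d$. If $X$ is embeddable with identity covariance matrix, and
$\Delta=\frac d2\log(2\pi e)-\chi$, then
\[
\Delta\Big(\frac{X+X'}{\sqrt2}\Big)\le-\frac12\,\T\big(\log\Sigma(X^{(2)})\big)
\le\frac43\,\Delta(X).
\]

Fourth, the first inequality in \eqref{main} is an equality for a class of free Gibbs
laws with uniformly convex potentials. In general our two bounds do not meet, and we
do not decide whether $\lchi=\chi$.

\medskip

For $d=1$ the local covariance is $|G(x+i0)|^{-2}$ on the absolutely continuous
part of the law, $G$ being the Cauchy transform. In that case the regularizing effect
of convolution powers is well known (cf.\ \cite{BB2}), and free entropy was related to
an integral over Gelfand--Tsetlin patterns in \cite{JP}, following \cite{ST}.
Conditional variances like \eqref{two} appear in the free regression problem of
\cite{BoBr}, and $\Sigma$ gives a free Stein kernel (cf.\ \cite{FN}) with only one
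tensor leg. We prove \eqref{main} by revealing a random matrix one column at a time.
That the entropy of a single vector is governed by a Fuglede--Kadison determinant is
the theme of T.~Austin's Szeg\H{o} type theorems \cite{Au}.

\section{The Local Covariance.}

We denote the free cumulants by $\kappa_m$. A tuple is {\it semicircular} if its
cumulants of order at least 3 vanish. Let $p$ be a projection of trace $t=1/k$ which
is free from $\CB=W^*(X)$, and give the corner defined by $p$ the trace $k\tau$. By
\cite[Theorem~14.10]{NS}, the cumulants in the corner are
\begin{equation}\label{compress}
\kappa_m(pb_1p,\ldots,pb_mp)=t^{m-1}\kappa_m(b_1,\ldots,b_m),\qquad b_i\in\CB.
\end{equation}
Hence we may take $X^{(k)}=\sqrt k\,pXp$. Note that $(X^{(k)})^{(l)}$ has the law of
$X^{(kl)}$.

A positive element $\Sigma=\Sigma(X)$ of $M_d(\CB)$ is called the {\it local
covariance} of $X$ if for all $m\ge0$ and all indices,
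\begin{equation}\label{def}
\kappa_{m+1}(x_{l_1},\ldots,x_{l_m},\Sigma_{ij})
=\kappa_{m+2}(x_{l_1},\ldots,x_{l_m},x_i,x_j).
\end{equation}
This determines $\tau(f(X)\Sigma_{ij})$ for every polynomial $f$, so $\Sigma$ is unique
when it exists. The following theorem collects what we need to know about it.

\begin{thm}\label{cov} Let $X$ be any tuple and let $1<k<l$.
\begin{enumerate}
\item[(i)] $X^{(k)}=\sqrt k\,pXp$ has a local covariance, namely
\[
\Sigma(X^{(k)})_{ij}=\tfrac1{1-t}\,E_{W^*(pXp)}\big(px_i(\unit-p)x_jp\big).
\]
\item[(ii)] $\Phi^*(X^{(k)})=\T(\Sigma(X^{(k)})^{-1})$, the right side being $\infty$
if $\Sigma(X^{(k)})$ has a kernel.
\item[(iii)] If $\Sigma(X^{(k)})$ is injective, then $\Sigma(X^{(l)})$ has a bounded
inverse.
\item[(iv)] $\sigma(X^{(l)})\ge\sigma(X^{(k)})$. If $\Sigma(X^{(k)})$ has a bounded
inverse, then equality implies that $X$ is semicircular.
\end{enumerate}
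\end{thm}

Let $Q$ be the projection of $L^2(\CB)$ onto $\CH=L^2(\CB)\ominus\C\unit$, and let
$\tilde X=(\tilde x_j)_j$ consist of the operators $Qx_jQ$ on $\CH$. For a polynomial
$f$ let $Df$ be the row of polynomials $D_jf=({\rm id}\otimes\tau)\partial_jf$, the
second leg being evaluated at $X$. (This operator is familiar from the dual systems
of \cite{V5}.) We view $L^2(\CB)^d$ as a space of rows, with standard rows
$e_1,\ldots,e_d$.

\begin{lemma}\label{isometry} If $X$ has local covariance $\Sigma$, then there is an
isometry $U:\CH\to L^2(\CB)^d$ with $U\tilde x_j=x_jU$ and
$UQf(X)=Df(X)\,\Sigma^{1/2}$ for all polynomials $f$. Moreover
$\Phi^*(X)=\T(\Sigma^{-1})$. If $\Sigma$ has a bounded inverse, then $U$ is unitary and
$U\xi_j=e_j\Sigma^{-1/2}$.
\end{lemma}

\pf Let $f=x_{l_1}\cdots x_{l_m}$ and expand $\tau(fx_j)$ over non-crossing
partitions. Those in which the final $x_j$ is a singleton contribute
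$\tau(f)\tau(x_j)$. In any other partition, let $r\le m$ be the last position joined to
it. The positions $r+1,\ldots,m$ are partitioned among themselves, so by \eqref{def}
the partitions with a given $r$ contribute
$\tau(x_{l_1}\cdots x_{l_{r-1}}\Sigma_{l_rj})\,\tau(x_{l_{r+1}}\cdots x_{l_m})$. Thus,
with $w_j=Qx_j\in\CH$,
\begin{equation}\label{stein}
\<Qf(X),w_j\>=\sum_i\tau(D_if(X)\,\Sigma_{ij}).
\end{equation}
Since $D_j(x_ig)=x_iD_jg+\delta_{ij}\tau(g)$, induction on the degree gives
$Qf(X)=\sum_iD_if(\tilde X)w_i$. Every row of polynomials has the form $Df$, because
for a monomial $g$ the row $D(gx_i)$ equals $ge_i$ plus terms of lower degree. So
\eqref{stein} says that $\<g(\tilde X)w_i,w_j\>=\tau(g(X)\Sigma_{ij})$ for all $g$. It
follows that $\sum_ia_i(\tilde X)w_i\mapsto a(X)\Sigma^{1/2}$ is isometric, and this
defines $U$.

By \eqref{conj}, $\xi_j$ exists iff $Qf(X)\mapsto\tau(D_jf(X))$ is a bounded
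functional, and then $\|\xi_j\|_2$ is its norm. Equivalently, this is the norm of
$a\mapsto\<a,e_j\>$ with respect to $\|a\Sigma^{1/2}\|_2$. By the spectral theorem for
right multiplication by $\Sigma$, its square is
$\lim_{\eps\downarrow0}\tau(((\Sigma+\eps)^{-1})_{jj})$. The remaining claims follow.
\qed

\begin{lemma}\label{proj} If $q\in M_d(\CB)$ is a projection, and $p$ also denotes
$1_d\otimes p$, then $\|pqp\|\le t+2\,\T(q)^{1/2}$.
\end{lemma}

\pf In $L^2(\CB*W^*(p))$, let $\pi$ be the projection onto the closed span of the
reduced words whose first letter is $p-t$. Then $\pi b\pi=\tau(b)\pi$ for $b\in\CB$,
so $\|\pi q\|^2=\|({\rm id}\otimes\tau)(q)\|\le\T(q)$. Also
$\pi^\bot(p-t)\pi^\bot=0$, so that $p-t=\pi(p-t)+\pi^\bot(p-t)\pi$. Hence
$\|pqp\|=\|qpq\|\le t+2\|\pi q\|$. \qed

\pf[Proof of Theorem~\ref{cov}.] (i) By the formula for cumulants with products as
entries \cite[Theorem~11.12]{NS},
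\[
\kappa_{m+1}(x_{l_1},\ldots,x_{l_m},x_ix_j)=K_1+K_2,
\]
where $K_1$ is the right side of \eqref{def} and $K_2$ is a sum over the non-crossing
partitions with two blocks, one containing $x_i$ and the other $x_j$. Put
$y_i=px_ip$. By \eqref{compress},
\begin{align*}
\kappa_{m+1}(y_{l_1},\ldots,y_{l_m},px_ix_jp)&=t^mK_1+t^mK_2,\\
\kappa_{m+1}(y_{l_1},\ldots,y_{l_m},y_iy_j)&=t^{m+1}K_1+t^mK_2.
\end{align*}
Subtract, and multiply by $k^{m/2}/(1-t)$. The result is $k^{-m/2}K_1$, which is the
corresponding cumulant of order $m+2$ of $X^{(k)}$. Applying $E_{W^*(pXp)}$ to the last
entry does not change these cumulants, and the resulting matrix is positive. The same
product formula proves \eqref{two}: a cumulant of entries of $X+X'$ and $X-X'$ vanishes
if it has exactly one entry from $X-X'$, and if it has exactly two, they may be replaced
by the corresponding entries of $X+X'$.

(ii) is contained in Lemma~\ref{isometry}.

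For (iii) and (iv) we change notation. Let $\Sigma=\Sigma(X^{(k)})$, let $p$ be free
from $X^{(k)}$ with trace $t=k/l$, and take $X^{(l)}=t^{-1/2}pX^{(k)}p$. By
\eqref{compress} and \eqref{def},
\begin{equation}\label{mart}
\Sigma(X^{(l)})=E(p\Sigma p),\qquad E={\rm id}\otimes E_{W^*(X^{(l)})}.
\end{equation}

(iii) Choose $c>0$ so small that $q=1_{[0,c]}(\Sigma)$ satisfies
$\theta:=t+2\,\T(q)^{1/2}<1$. Then $p\Sigma p\ge c(p-pqp)\ge c(1-\theta)p$ by
Lemma~\ref{proj}. Now apply \eqref{mart}.

(iv) Since $\log$ is operator concave, we have for $\eps>0$, in the corner,
\[
\log E(p(\Sigma+\eps)p)\ge E\big(\log(p(\Sigma+\eps)p)\big)\ge E\big(p\log(\Sigma+\eps)p\big).
\]
By freeness the right side has trace $\T(\log(\Sigma+\eps))$, and the inequality
follows as $\eps\to0$. If $\Sigma$ has a bounded inverse we may take $\eps=0$, and
equality forces
\[
0=\log(p\Sigma p)-p(\log\Sigma)p
=\int_0^\infty\big[p(\Sigma+s)^{-1}p-(p\Sigma p+sp)^{-1}\big]\d s.
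\]
By the Schur complement formula the integrand is positive, and it vanishes only if
$p\Sigma(\unit-p)=0$. But
$\|p\Sigma_{ij}(\unit-p)\|_2^2=t(1-t)\|\Sigma_{ij}-\tau(\Sigma_{ij})\|_2^2$. So all
$\Sigma_{ij}$ are scalars, and \eqref{def} shows that $X^{(k)}$, and hence $X$, is
semicircular. \qed

\section{The Upper Bound.}

The aim of this section is the following theorem.

\begin{thm}\label{upper} For every tuple $X$ and every $k>1$,
\begin{equation}\label{up}
\chi(X)\le\frac1{k^2}\,\chi(X^{(k)})+\int_1^k\sigma(X^{(u)})\,\frac{2\,\d u}{u^3}.
\end{equation}
In particular, $\chi(X)\le\int_1^\infty\sigma(X^{(u)})\,2u^{-3}\d u$.
\end{thm}

Let $A$ be a random $d$-tuple of self-adjoint $N\times N$ matrices. We write $H(A)$ for
its Shannon entropy relative to the volume in \eqref{chi}, and
$h_N(A)=N^{-2}H(A)+\frac d2\log N$. Let $A[n]$ be the tuple of upper left $n\times n$
corners, and $\hat A[n]=\sqrt{N/n}\,A[n]$. One passes from $A[n-1]$ to $A[n]$ by adding
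the diagonal entries $\alpha_n\in\R^d$ and the columns $v_n\in(\C^{n-1})^d$ above them.
The corresponding orthonormal coordinates are $\alpha_n$ and $\sqrt2\,v_n$. Put
\[
\ell_n(A)=\frac1N\Big(H\big(\sqrt2\,v_n\,\big|\,A[n-1],\alpha_n\big)+d(n-1)\log N\Big).
\]
When the entropies involved are finite, the chain rule gives for $0\le n\le N$
\begin{equation}\label{chain}
h_N(A)=\frac{n^2}{N^2}h_n(\hat A[n])+\frac1N\sum_{i>n}\ell_i(A)
+\frac1{N^2}\sum_{i>n}H(\alpha_i|A[i-1])+O\Big(\frac{\log N}N\Big),
\end{equation}
the first term being absent for $n=0$.

\begin{lemma}\label{volume} Suppose that along some sequence of $N$, the random tuples
$A$ have norms at most $R$ and their moments converge in probability to those of $X$.
Then for all $m,\eps$, along that sequence,
\[
\limsup h_N(A)\le\limsup\Big(\frac1{N^2}\log\vol\,\Gamma_R(X;m,N,\eps)+\frac d2\log N\Big).
\]
\end{lemma}

\pf Let $\beta\to1$ be the probability that $A$ lies in
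$\Gamma=\Gamma_R(X;m,N,\eps)$, and let $B$ be the set of all tuples of norm at most
$R$. Then $H(A)\le\log2+\beta\log\vol\,\Gamma+(1-\beta)\log\vol\,B$, and
$N^{-2}\log\vol\,B+\frac d2\log N$ is bounded above. \qed

\pf[Proof of Theorem~\ref{upper}.] Fix $R$ such that the infimum $\chi_R(X)$ in
\eqref{chi} is finite. Choose a sequence of $N$, and $m_N\to\infty$, $\eps_N\to0$, such
that the tuples $A$ uniformly distributed on $\Gamma_R(X;m_N,N,\eps_N)$ satisfy
$h_N(A)\to\chi_R(X)$. They are unitarily invariant, hence asymptotically free from
constant matrices. So $\hat A[n]$ converges to $X^{(1/t)}$ when $n/N\to t>0$.

Fix $0<t<1$, let $n=\lceil tN\rceil$, and let $P$ be the projection onto the first
$n-1$ coordinates. Let $C=\delta+B^*B$, where $\delta>0$ and $B$ is a $d\times d$ matrix
of polynomials, and evaluate $C$ at $\hat A[n-1]$. Comparing the conditional law of
$\sqrt2\,v_n$ with the Gaussian law of covariance $(NC)^{-1}$, we get
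\begin{equation}\label{gauss}
\ell_n(A)\le\E\<Cv_n,v_n\>-\frac1N\,\E\log\det C+\frac{d(n-1)}N\log2\pi.
\end{equation}
The columns $n,\ldots,N$ are exchangeable given $A[n-1]$, and therefore
\[
\E\<Cv_n,v_n\>=\frac1{N-n+1}\sum_{i,j}\E\,\Tr\big(C_{ji}\,PA_i(1-P)A_jP\big).
\]
Let $\Sigma=\Sigma(X^{(1/t)})$. By Theorem~\ref{cov}(i), the right side of \eqref{gauss}
converges to $t\,(\T(C\Sigma-\log C)+d\log2\pi)$, with $C$ now evaluated at $X^{(1/t)}$.
By Kaplansky's theorem we can let $C$ tend boundedly and strongly to
$(\Sigma+\eps)^{-1}$, with $\delta$ fixed. Then let $\eps\to0$ to obtain
\[
\limsup\ell_{\lceil tN\rceil}(A)\le2t\,\sigma(X^{(1/t)}).
\]
Taking $C=1$ in \eqref{gauss} shows that $\ell_n(A)\le dR^2+d\log2\pi$ for all $n$.
Also $H(\alpha_i|A[i-1])\le d\log2R$. Now use \eqref{chain} with $n=\lceil N/k\rceil$,
Lemma~\ref{volume} for $\hat A[n]$, and Fatou's lemma:
\[
\chi_R(X)\le k^{-2}\chi(X^{(k)})+\int_{1/k}^12t\,\sigma(X^{(1/t)})\,\d t.
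\]
This is \eqref{up}. The last statement follows as $k\to\infty$, since $\chi(X^{(k)})$
and $\sigma(X^{(k)})$ are bounded above in terms of the variances of the $x_j$. \qed

\section{The Lower Bound.}

We now turn to the opposite estimate.

\begin{thm}\label{lower} If $X$ is embeddable and $k>1$, then
$\lchi(X^{(k)})\ge\sigma(X^{(k)})$.
\end{thm}

For the proof we need random matrices whose last column is nearly Gaussian given the
other entries. They will come from a variational problem. The variations do not respect
a bound on the operator norm, so we work with resolvents instead of polynomials.

Let $\CR$ be the free unital algebra on symbols $r_{j,z}$, where $1\le j\le d$ and
$z\in i\Z\setminus\{0\}$. Put $r_{j,z}^*=r_{j,\bar z}$ and
$\partial_ir_{j,z}=\delta_{ij}r_{j,z}\otimes r_{j,z}$. The cyclic derivative $\CD_j$ is
$\partial_j$ followed by $a\otimes b\mapsto ba$. An {\it $L^2$-tuple} is a tuple $Y$ of
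self-adjoint elements of $L^2(\tau)$. We put $r_{j,z}(Y)=(z-y_j)^{-1}$, and convergence
in law means convergence of $\tau(f(Y))$ for all $f\in\CR$. Norms and inner products of
tuples are summed over the entries. The laws with $\|Y\|_2\le c$ form a compact set:
since $\|zr_{j,z}(Y)-\unit\|_2\le c/|z|$, limits of resolvents in an ultraproduct are
again resolvents of self-adjoint operators.

Define the conjugate variables and $\Phi^*(Y)$ by \eqref{conj} with $f\in\CR$. Then
$\Phi^*$ is lower semicontinuous, being the supremum of
$\sum_j\big(2(\tau\otimes\tau)(\partial_jf_j(Y))-\|f_j(Y)\|_2^2\big)$ over self-adjoint
$f_j\in\CR$. For a bounded tuple with finite Fisher information in the usual sense,
Runge's theorem shows that the two definitions agree.

Suppose that $\Phi^*(Y)<\infty$. Taking
$f=n^2y_j/(n^2+y_j^2)=-\frac{n^2}2(r_{j,in}+r_{j,-in})$ in \eqref{conj} and letting
$n\to\infty$ gives $\<Y,\xi\>=d$. We multiply tensors in $W^*(Y)\otimes W^*(Y)^{\rm op}$
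and write $\|\cdot\|_\pi$ for the projective norm. For $a,b,f\in\CR$ evaluated at $Y$,
\eqref{conj} applied to $afb$ gives
\begin{equation}\label{adjoint}
|(\tau\otimes\tau)(\partial_jf\cdot(a\otimes b))|\le\|f\|_2
\big(\|a\|\|b\|\|\xi_j\|_2+\|\partial_ja\|_\pi\|b\|+\|a\|\|\partial_jb\|_\pi\big).
\end{equation}
So, as in \cite{V5}, $\partial=(\partial_j)_j$ is a well-defined closable operator on
$L^2(W^*(Y))$. We denote its closure by $\partial$ too; \eqref{adjoint} holds for all $f$
in its domain. Part (i) of the next lemma is a form of the relation between $\Phi^*$ and
$\partial\xi$ studied by Y.~Dabrowski (cf.\ \cite{D}).

\begin{lemma}\label{calculus} Let $Y$ be an $L^2$-tuple with conjugate variables $\xi$.
\begin{enumerate}
\item[(i)] Let $Y^t=Y+\sqrt t\,S$, $0<t<\frac19$, where $S$ is a standard semicircular
family free from $Y$. Then $\delta(t):=\Phi^*(Y)-\Phi^*(Y^t)\ge0$, and for $f\in\CR$,
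\[
\tau(f(Y^t))=\tau(f(Y))+\tfrac t2\<\CD f(Y),\xi\>+O(t^2).
\]
If $\delta(t)=O(t)$, then $\xi\in{\rm dom}\,\partial$ and
$\|\partial\xi\|_2^2\le\liminf_{t\to0}\delta(t)/t$.
\item[(ii)] If $\xi\in{\rm dom}\,\partial$ and $\varphi\in\CR^d$ is self-adjoint, then as
$s\to0$,
\[
\Phi^*(Y+s\varphi(Y))\le\Phi^*(Y)+2|s|\,\|\partial\xi\|_2\|\partial\varphi(Y)\|_2+O(s^2).
\]
\end{enumerate}
\end{lemma}

\pf (i) Let $E=E_{W^*(Y)}$, and let $g$ be a word in the $s_j$ and the resolvents of
$Y$. Write $\partial_j^Y$ and $\partial_j^S$ for the derivations in $y_j$ and $s_j$.
The element $Eg$ is a sum over non-crossing pairings of the letters $s_j$, in which the
resolvents under an arc contribute traces and the others are multiplied together. A
resolvent lies under no arc exactly when the letters on its two sides are paired
separately. Hence
\begin{equation}\label{wick1}
\partial_jEg=(E\otimes E)\partial_j^Yg,\qquad\text{and so}\qquad
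\tau(\xi_jg)=(\tau\otimes\tau)(\partial_j^Yg).
\end{equation}
Also $\tau(g\,bs_ja)=(\tau\otimes\tau)(\partial_j^Sg\cdot(a\otimes b))$ for
$a,b\in W^*(Y)$. The maps $a\otimes b\mapsto bs_ja$ are $L^2$-isometries whose ranges are
orthogonal to each other and to $W^*(Y)$. By Bessel's inequality,
\begin{equation}\label{wick2}
\sum_j\|(E\otimes E)\partial_j^Sg\|_2^2\le\|g-Eg\|_2^2,
\end{equation}
and this holds for linear combinations of words as well.

Now let $g=f(Y^t)$ with $f\in\CR$, and expand each resolvent as
$\sum_nt^{n/2}r(s_jr)^n$. The series converges in norm, and its derivatives converge in
$\|\cdot\|_\pi$ to $\partial_j^Yg=(\partial_jf)(Y^t)$ and
$\partial_j^Sg=\sqrt t\,(\partial_jf)(Y^t)$. In $\tau(g)$ the odd powers of $\sqrt t$
vanish, and the coefficient of $t$ is
$\frac12\sum_j(\tau\otimes\tau)(\partial_j\CD_jf(Y))=\frac12\<\CD f(Y),\xi\>$. By
\eqref{wick1}, $Y^t$ has conjugate variables $\xi^t=E_{W^*(Y^t)}\xi$, so
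$\delta(t)=\|\xi-\xi^t\|_2^2$. By \eqref{wick1} and \eqref{wick2},
$Eg\in{\rm dom}\,\partial$ and $t\|\partial Eg\|_2^2\le\|g-Eg\|_2^2$. As $\partial$ is
closed, this extends to all $g\in L^2(W^*(Y^t))$. Thus
\[
t\,\|\partial E\xi^t\|_2^2\le\|\xi^t-E\xi^t\|_2^2\le\|\xi^t-\xi\|_2^2=\delta(t).
\]
If $\delta(t)=O(t)$, then $E\xi^t\to\xi$, and the last claim follows because the graph of
$\partial$ is weakly closed.

(ii) Put $Y_s=Y+s\varphi(Y)$ and $K=(\partial_j\varphi_i(Y))_{i,j}$. For small $s$ and
$f\in\CR$, the Neumann series shows that $g=f(Y_s)$ lies in ${\rm dom}\,\partial$, with
$\partial_jg=\sum_i(\partial_if)(Y_s)\cdot(1+sK)_{ij}$. Therefore
\[
(\tau\otimes\tau)((\partial_if)(Y_s))
=\sum_{n\ge0}(-s)^n\sum_j(\tau\otimes\tau)\big(\partial_jg\cdot(K^n)_{ji}\big).
\]
By \eqref{adjoint}, the inner sum is at most $c^{n+1}\|g\|_2$ in absolute value, where $c$
depends only on $\varphi$ and $\|\xi\|_2$. For $n=0$ it equals $\tau(\xi_ig)$. For $n=1$
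it equals $\tau(\zeta_ig)$, for some $\zeta_i\in L^2$ and all $g\in{\rm dom}\,\partial$.
Hence $\Phi^*(Y_s)\le\|\xi-s\zeta\|_2^2+O(s^2)$. Finally, taking $g=\xi_i$ gives
$|\sum_i\tau(\zeta_i\xi_i)|\le\|\partial\xi\|_2\|\partial\varphi(Y)\|_2$. \qed

A {\it model} of an $L^2$-tuple $Y$ is a sequence of unitarily invariant random tuples
$A$, of sizes $N$ running through an infinite subset of $\N$, such that
$\E\|A\|_2^2=\E\sum_j\tr A_j^2$ is bounded and $\tr f(A)\to\tau(f(Y))$ in probability for
all $f\in\CR$. We call it {\it smooth} if each $A$ has a smooth positive density $\rho$.
The score function and the Fisher information are then normalized as
$\Xi=-\frac1N\nabla\log\rho(A)$ and $F(A)=\E\|\Xi\|_2^2$. When $F(A)<\infty$,
integration by parts gives
\begin{equation}\label{parts}
\E\,\tr(\Xi_jf(A))=\E\,(\tr\otimes\tr)(\partial_jf(A)),\qquad f\in\CR.
\end{equation}

\begin{lemma}\label{model} Let $X$ be embeddable with $\Phi^*(X)<\infty$, and let
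$\CN\subseteq\N$ be infinite. Then $X$ has a smooth model with sizes in $\CN$ such that
$\limsup F(A)\le\Phi^*(X)$.
\end{lemma}

\pf Enumerate the monomials of $\CR$ as $f_1,f_2,\ldots$. Fix $l\in\N$ and put
\[
\Pi(Y)=l\sum_{n\le l}|\tau(f_n(Y))-\tau(f_n(X))|^2.
\]
Consider all models, of arbitrary $L^2$-tuples $Y$ and with sizes in $\CN$, for which
$h=\lim h_N(A)$ and $M=\lim\E\|A\|_2^2$ exist and are finite. Always
$h\le\frac12(M+d\log2\pi)$. For $0<\eta\le1/l$ put
\[
\Theta=M+\Phi^*(Y)+\Pi(Y)-\eta h.
\]
Let $G$ denote an independent standard GUE tuple. Microstates of $X$, conjugated by a
Haar unitary and added to $\sqrt\eps\,G$, give a model of $X+\sqrt\eps\,S$ with finite
$h$. Choosing first $\eps$ and then $\eta$ small, we get
\begin{equation}\label{inf}
\inf\Theta\le\|X\|_2^2+\Phi^*(X)+1/l.
\end{equation}
The infimum is attained. Indeed, $M$ and $h$ are bounded along a minimizing sequence of
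models. We may assume that they converge, and that the laws of $Y$ converge. Picking one
tuple of sufficiently large size from each model produces a model with the limiting $M$,
$h$ and law, and $\Phi^*$ is lower semicontinuous.

Let $A$ be a minimizing model, of $Y$ say, and let $\xi$ be the conjugate variables of
$Y$. The first variation of $\Pi$ at $Y$ is that of $\tau(V(\cdot))$ for some
self-adjoint $V\in\CR$. Put $\gamma=2Y+\CD V(Y)$. We vary $A$ in two ways.

First, $A+\sqrt t\,G$ is a smooth model of $Y^t$, by asymptotic freeness and the Neumann
series. Pass to a subsequence along which its entropy has a limit $h^t\ge h$. Its $M$
exceeds that of $A$ by $td=t\<Y,\xi\>$. Minimality and Lemma~\ref{calculus}(i) give
\[
\eta(h^t-h)+\delta(t)\le\tfrac t2\<\gamma,\xi\>+O(t^2).
\]
Hence $\delta(t)=O(t)$, so $\xi\in{\rm dom}\,\partial$, and
\begin{equation}\label{var1}
2\eta\limsup_{t\to0}\frac{h^t-h}t\le\<\gamma,\xi\>-2\|\partial\xi\|_2^2.
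\end{equation}

Second, let $\varphi\in\CR^d$ be self-adjoint. Since $\varphi$ is Lipschitz uniformly in
$N$, the map $A\mapsto A+s\varphi(A)$ is a diffeomorphism for small $s$, and the
logarithm of its Jacobian is
$N^2\big(s\sum_j(\tr\otimes\tr)(\partial_j\varphi_j(A))+O(s^2)\big)$. So we get a model
of $Y+s\varphi(Y)$ in which $h$ has changed by $s\<\xi,\varphi(Y)\>+O(s^2)$. The change in
$M$ is $2s\<Y,\varphi(Y)\>+O(s^2)$; here $\E\,\tr(A_j\varphi_j(A))$ converges because
$|y-n^2y/(n^2+y^2)|\le y^2/n$. Minimality for $s<0$ and Lemma~\ref{calculus}(ii) give
\[
\<\gamma-\eta\xi,\varphi(Y)\>\le2\|\partial\xi\|_2\|\partial\varphi(Y)\|_2.
\]
The graph norm of $\partial$ is invariant under $*$, so we may let $\varphi(Y)\to\xi$ in
that norm. This gives $\<\gamma,\xi\>-2\|\partial\xi\|_2^2\le\eta\,\Phi^*(Y)$. Together
with \eqref{var1},
\[
\limsup_{t\to0}\,2(h^t-h)/t\le\Phi^*(Y).
\]
By de~Bruijn's identity, and since Fisher information decreases along the heat flow,
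$h_N(A+\sqrt t\,G)-h_N(A)\ge\frac t2F(A+\sqrt t\,G)$. Thus for some $t\le1/l$, the tuple
$Y^t$ has a smooth model with $\limsup F\le\Phi^*(Y)+1/l$.

Now let $l\to\infty$. By \eqref{inf}, $M$ and $\Pi(Y)$ stay bounded, so $Y$ and $Y^t$
tend to $X$ in law. Then $\liminf M\ge\|X\|_2^2$ by Fatou's lemma, and
$\limsup\eta h\le0$. So \eqref{inf} gives $\limsup\Phi^*(Y)\le\Phi^*(X)$. Picking one
tuple of large size for each $l$ completes the proof. \qed

We will use the Gaussian logarithmic Sobolev inequality (cf.\ \cite{Gr}) in the
following form. If a random vector $u\in\R^n$ has finite variance and a smooth positive
density $\rho$, and $\Lambda$ is a positive definite matrix, then
\begin{equation}\label{lsi}
H(u)\ge\tfrac12\log\det(2\pi\Lambda)+n-\tfrac12\E\<\Lambda\nabla\log\rho,\nabla\log\rho\>.
\end{equation}
For a smooth model, each column of $\Xi$ has mean square $F(A)$, by unitary invariance.
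Apply \eqref{lsi} to $\sqrt2\,v_n$ with $\Lambda=N^{-1}$ and to $\alpha_n$ with
$\Lambda=N^{-2}$, each time conditionally on all the other entries of $A$. This gives
\begin{equation}\label{crude}
\ell_n(A)\ge-F(A),\qquad H(\alpha_n\,|\,\text{other entries})\ge-d\log N-F(A).
\end{equation}
A better choice of $\Lambda$ gives the sharp bound.

\begin{lemma}\label{column} Let $X$ have a local covariance $\Sigma$ with bounded
inverse, and let $A$ be a smooth model of $X$ with $\limsup F(A)\le\Phi^*(X)$. Then
\[
\liminf\ell_N(A)\ge\T(\log\Sigma)+d\log(2\pi e).
\]
\end{lemma}

\pf Let $e$ be the last basis vector of $\C^N$, let $Q_N$ be the projection onto
$e^\bot$, and put $\tilde A=A[N-1]$ and $\zeta=(Q_N\Xi_je)_j$. The gradient of
$-\log\rho$ in the variable $\sqrt2\,v_N$ is $\sqrt2N\zeta$. Let $C=\delta+B^*B$ with
$\delta>0$ and $B\in M_d(\CR)$. By \eqref{lsi} with $\Lambda=C(\tilde A)/N$,
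\begin{equation}\label{col}
\ell_N(A)\ge\frac1N\E\log\det C(\tilde A)+\frac{N-1}N\,d\,(2+\log2\pi)
-\E\<C(\tilde A)\zeta,\zeta\>,
\end{equation}
where the determinant is the complex one. Resolvents of $\tilde A$, extended by zero, are
given by
\begin{equation}\label{schur}
r(\tilde A)=r(A)-\frac{r(A)ee^*r(A)}{\<r(A)e,e\>},\qquad r=r_{j,z}.
\end{equation}
In particular $\tilde A$ also tends to $X$ in law, and the first term of \eqref{col} tends
to $\T(\log C(X))$.

For the last term, let $f,g,w\in\CR$. By \eqref{schur}, the bounded random variable
$\<w(\tilde A)Q_Nf(A)e,Q_Ng(A)e\>$ is a rational function of finitely many numbers
$\<u(A)e,e\>$, $u\in\CR$, with only factors $\<r(A)e,e\>$ in the denominator. By unitary
invariance, $\<u(A)e,e\>\to\tau(u(X))$ in probability, and $\tau(r(X))\ne0$. Formula
\eqref{schur} also holds for $X$, $\tilde X$ and the vector $\unit\in L^2(W^*(X))$. Hence
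\begin{equation}\label{vector}
\E\<w(\tilde A)Q_Nf(A)e,Q_Ng(A)e\>\longrightarrow\<w(\tilde X)Qf(X),Qg(X)\>.
\end{equation}
For self-adjoint $\varphi\in\CR^d$, unitary invariance, \eqref{parts} and the assumption
on $F(A)$ give
\[
\limsup\sum_j\E\|(\Xi_j-\varphi_j(A))e\|^2=\limsup\E\|\Xi-\varphi(A)\|_2^2
\le\|\xi-\varphi(X)\|_2^2.
\]
Keep $C$ fixed and let $\varphi(X)\to\xi$. By \eqref{vector} and Lemma~\ref{isometry},
\[
\E\<C(\tilde A)\zeta,\zeta\>\longrightarrow\sum_{i,j}\<C_{ji}(\tilde X)\xi_i,\xi_j\>
=\T(C(X)\Sigma^{-1}).
\]
Finally, let $C(X)\to\Sigma$ boundedly and strongly, with $\delta$ fixed. \qed

The last lemma removes large eigenvalues, by the device used in \cite{BB1}.

\begin{lemma}\label{cut} Let $A$ be a smooth model of a bounded tuple $X$, and let
$R>2\max_j\|x_j\|$. Then the conclusion of Lemma~\ref{volume} holds.
\end{lemma}

\pf Let $\psi$ be the odd function with $\psi'(x)=\min\{1,R^2/(4x^2)\}$. Then $|\psi|<R$
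and $\psi(x)=x$ for $|x|\le R/2$, so Lemma~\ref{volume} applies to
$\psi(A)=(\psi(A_j))_j$. By the Weyl integration formula, the Jacobian of
$A_j\mapsto\psi(A_j)$ is the product of the divided differences of $\psi$ over all
ordered pairs $(x,y)$ of eigenvalues. Each of these is at least $\psi'(x)\psi'(y)$. Thus
$h_N(\psi(A))\ge h_N(A)+2\sum_j\E\,\tr\log\psi'(A_j)$. The last sum tends to zero, because
$\log\psi'$ vanishes on the spectra of the $x_j$ and grows more slowly than $x^2$. \qed

\pf[Proof of Theorem~\ref{lower}.] Every $X^{(k)}$ is embeddable, since rescaled corners
of randomly rotated microstates of $X$ converge to it. Assume first that
$\Sigma(X^{(k)})$ has a bounded inverse, so that $\Phi^*(X^{(k)})<\infty$. Given an
infinite $\CN\subseteq\N$, let $A$ be the model of $X^{(k)}$ provided by
Lemma~\ref{model}.

Order the positions above the diagonal, and expand the entropy of $A$ given its diagonal
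by the chain rule. The entropy of the off-diagonal part of the $n$'th column, given all
entries outside the $n$'th row and column and the diagonal, is at most the sum of the terms
whose position involves the index $n$. Each position involves two indices, and all columns
have the same law. Hence
\[
H(A)\ge H(\alpha_1,\ldots,\alpha_N)+\frac N2\,H\big(\sqrt2\,v_N\,\big|\,A[N-1],\alpha_N\big).
\]
By \eqref{crude}, $h_N(A)\ge\frac12\ell_N(A)-o(1)$, and so
$\liminf h_N(A)\ge\sigma(X^{(k)})$ by Lemma~\ref{column}. Since $\CN$ was arbitrary,
Lemma~\ref{cut} shows that for $R>2\sqrt k\max_j\|x_j\|$ and all $m,\eps$,
\begin{equation}\label{low}
\liminf_{N\to\infty}\Big(\frac1{N^2}\log\vol\,\Gamma_R(X^{(k)};m,N,\eps)+\frac d2\log N\Big)
\ge\sigma(X^{(k)}).
\end{equation}

In general we may assume that $\sigma(X^{(k)})>-\infty$, so that $\Sigma(X^{(k)})$ is
injective. By Theorem~\ref{cov}(iii), \eqref{low} holds with any $l>k$ in place of $k$.
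For $l$ close to $k$ we have
$\Gamma_R(X^{(l)};m,N,\eps/2)\subseteq\Gamma_R(X^{(k)};m,N,\eps)$, and
$\sigma(X^{(l)})\ge\sigma(X^{(k)})$. So \eqref{low} holds for $k$ as well. \qed

\section{Monotonicity and Finiteness of Entropy.}

We can now prove the analogue of Schultz's theorem for several variables.

\begin{thm}\label{strict} Let $1\le k<l$ and suppose that $\chi(X^{(k)})>-\infty$. Then
$\chi(X^{(l)})\ge\chi(X^{(k)})$, with equality iff $X$ is semicircular.
\end{thm}

\pf Replacing $X$ by $X^{(k)}$, we may assume that $k=1$. If $X$ is semicircular, then
$X^{(l)}$ is a translate of $X$ in law, and equality holds. Suppose that it is not. Since
$\chi(X)>-\infty$, $X$ is embeddable. By \eqref{up} and the monotonicity of $\sigma$, we
have $\sigma(X^{(u)})>-\infty$ for all $u>1$. By Theorem~\ref{cov}(iii) all the
$\Sigma(X^{(u)})$ have bounded inverses, and by (iv), $\sigma(X^{(u)})$ is strictly
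increasing. Theorems~\ref{upper} and \ref{lower} now give
\[
\chi(X)<l^{-2}\chi(X^{(l)})+(1-l^{-2})\,\sigma(X^{(l)})\le\chi(X^{(l)}),
\]
as claimed. \qed

\begin{thm}\label{threshold} For every tuple $X$ there is a $k_0\in[1,\infty]$ with the
following properties. If $1\le k<k_0$, then $\chi(X^{(k)})=-\infty$ and
$\Phi^*(X^{(k)})=\infty$. If $k>k_0$, then $\Phi^*(X^{(k)})<\infty$, and also
$\lchi(X^{(k)})>-\infty$ provided that $X$ is embeddable.

In particular, if $\chi(X)>-\infty$, then $\Phi^*(X^{(k)})$ and $\lchi(X^{(k)})$ are
finite for every $k>1$.
\end{thm}

\pf Let $k_0$ be the infimum of those $k>1$ for which $\Sigma(X^{(k)})$ is injective. For
$k>k_0$, $\Sigma(X^{(k)})$ has a bounded inverse by Theorem~\ref{cov}(iii), and we apply
Theorems~\ref{cov}(ii) and \ref{lower}. For $1<u<k_0$ we have $\sigma(X^{(u)})=-\infty$
and $\Phi^*(X^{(u)})=\infty$. If $k<k_0$, Theorem~\ref{upper} applied to $X^{(k)}$ then
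gives $\chi(X^{(k)})=-\infty$. Finally $\Phi^*(X)\ge\Phi^*(X^{(u)})$ by \cite{ST}, which
covers the Fisher information when $k=1$. \qed

\begin{cor} Let $X$ be embeddable with identity covariance matrix, and put
$\chi_0=\frac d2\log(2\pi e)$. Then for every $k>1$,
\[
\chi_0-\lchi(X^{(k)})\le-\tfrac12\,\T\big(\log\Sigma(X^{(k)})\big)
\le\frac{k^2}{k^2-1}\big(\chi_0-\chi(X)\big).
\]
\end{cor}

\pf The first inequality is Theorem~\ref{lower}. For the second, use
$\chi(X^{(k)})\le\chi_0$ and $\sigma(X^{(u)})\le\sigma(X^{(k)})$ in \eqref{up}. \qed

We end by showing that the upper bound is an exact formula in the convex case. We need
the following result of Jekel \cite[Section~5]{J1}. Let $(B,B')$ be random tuples with
density proportional to $e^{-N^2V_N}$. Assume that $V_N$ is unitarily invariant, that its
Hessian with respect to $\|\cdot\|_2$ lies between two positive constants, and that its
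gradient is asymptotically approximable by trace polynomials, in $\|\cdot\|_2$ and uniformly
on operator norm balls. Then $(B,B')$ has bounded norm with probability tending to one, and
its moments converge in probability and in mean to those of a tuple $(Z,Z')$. Moreover, if
$f$ is $\|\cdot\|_2$-Lipschitz and approximable in the same sense, then
\begin{equation}\label{jekel}
\E\big\|\E[f(B,B')\,|\,B']\big\|_2^2\longrightarrow\|E_{W^*(Z')}f(Z,Z')\|_2^2.
\end{equation}

\begin{thm} Let $V=\frac12\sum_jx_j^2+W$ with $W=W^*\in\CR$. Suppose that for some $c>0$
and all $N$, the function $\Tr V(A)-c\sum_j\Tr A_j^2$ is convex. Let $X$ be the limit of
the random tuples $A$ with density proportional to $e^{-N\Tr V(A)}$. Then
\[
\chi(X)=\frac d2\log(2\pi e)+\int_1^\infty\T\big(\log\Sigma(X^{(u)})\big)\,\frac{\d u}{u^3}.
\]
\end{thm}

\pf Jekel's theorem applies to $A$, whose score function is $\Xi=A+\CD W(A)$. So $F(A)$ is
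bounded, and $X$ has conjugate variables $\xi=X+\CD W(X)$. Hence $k_0=1$ in
Theorem~\ref{threshold}, and every $\Sigma(X^{(u)})$, $u>1$, has a bounded inverse.

Let $N$ run through the factorials, and let $n=\lceil tN\rceil$ with $0<t<1$. Then
$\hat A[n]$ is a smooth model of $X^{(1/t)}$, with score function
$\sqrt{N/n}\;\E[\,\Xi[n]\,|\,A[n]\,]$. By \cite[Section~2]{ST}, $X^{(1/t)}$ has conjugate
variables $t^{-1/2}E_{W^*(pXp)}(p\xi p)$. We claim that
\begin{equation}\label{fisher}
F(\hat A[n])\longrightarrow\Phi^*(X^{(1/t)})
\end{equation}
for all but countably many $t$.

If $t=a/b$ is rational, cut each $A_j$ into $b\times b$ blocks, and regard $A$ as a tuple
of $db^2$ self-adjoint matrices of size $N/b$. This tuple again satisfies Jekel's
hypotheses. Apply \eqref{jekel} with $B'$ the blocks of $A[n]$. It shows that
$F(\hat A[n])$ tends to the squared norm, in the corner, of the conditional expectation of
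$t^{-1/2}p\xi p$ onto $W^*(pXp,M_a(\C))$. The pair $(A[n],\Xi[n])$ is unitarily invariant,
so $M_a(\C)$ is free from $(pXp,p\xi p)$ and may be omitted. This proves \eqref{fisher} for
rational $t$. Now $n^2F(\hat A[n])$ is nondecreasing in $n$, and $t^2\Phi^*(X^{(1/t)})$ is
nondecreasing in $t$. So \eqref{fisher} holds at every continuity point of the latter
function.

Since $\ell_n(A)=\frac nN\ell_n(\hat A[n])$, Lemma~\ref{column} gives
$\liminf\ell_{\lceil tN\rceil}(A)\ge2t\,\sigma(X^{(1/t)})$ for almost every $t$. By
\eqref{chain} with $n=0$, \eqref{crude} and Fatou's lemma,
$\liminf h_N(A)\ge\int_0^12t\,\sigma(X^{(1/t)})\,\d t$. By Lemma~\ref{cut} this is a lower
bound for $\chi(X)$, and by Theorem~\ref{upper} it is an upper bound. \qed

{\small
\begin{thebibliography}{ABBN}

\bibitem[ABBN]{ABBN} S.~Artstein, K.~Ball, F.~Barthe, A.~Naor, Solution of Shannon's problem
on the monotonicity of entropy, {\it J. Amer. Math. Soc.} {\bf 17} (2004), 975--982.

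\bibitem[Au]{Au} T.~Austin, Entropy and determinants for unitary representations, preprint
(2024).

\bibitem[BB1]{BB1} S.~T.~Belinschi, H.~Bercovici, A property of free entropy, {\it Pacific J.
Math.} {\bf 211} (2003), 35--40.

\bibitem[BB2]{BB2} S.~T.~Belinschi, H.~Bercovici, Atoms and regularity for measures in a
partially defined free convolution semigroup, {\it Math. Z.} {\bf 248} (2004), 665--674.

\bibitem[BCG]{BCG} P.~Biane, M.~Capitaine, A.~Guionnet, Large deviation bounds for matrix
Brownian motion, {\it Invent. Math.} {\bf 152} (2003), 433--459.

\bibitem[BoBr]{BoBr} M.~Bo\.zejko, W.~Bryc, On a class of free L\'evy laws related to a
regression problem, {\it J. Funct. Anal.} {\bf 236} (2006), 59--77.

\bibitem[D]{D} Y.~Dabrowski, Time reversal of free diffusions I, preprint (2014).

\bibitem[FN]{FN} M.~Fathi, B.~Nelson, Free Stein kernels and an improvement of the free
logarithmic Sobolev inequality, {\it Adv. Math.} {\bf 317} (2017), 193--223.

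\bibitem[Gr]{Gr} L.~Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.} {\bf 97}
(1975), 1061--1083.

\bibitem[GS]{GS} A.~Guionnet, D.~Shlyakhtenko, Free monotone transport, {\it Invent. Math.}
{\bf 197} (2014), 613--661.

\bibitem[J1]{J1} D.~Jekel, Conditional expectation, entropy, and transport for convex Gibbs
laws in free probability, {\it Int. Math. Res. Not.} (2022), 4514--4619.

\bibitem[J2]{J2} D.~Jekel, On counterexamples to the unification of free entropy,
arXiv:2610.27243.

\bibitem[JP]{JP} S.~G.~G.~Johnston, J.~Prochno, The macroscopic shape of Gelfand--Tsetlin
patterns and free probability, preprint (2024).

\bibitem[NS]{NS} A.~Nica, R.~Speicher, {\it Lectures on the Combinatorics of Free
Probability}, Cambridge University Press, 2006.

\bibitem[O]{O} OpenAI, A finite-entropy separation of microstates and nonmicrostates free
entropy, preprint (2026), github.com/openai/math.

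\bibitem[Sc]{Sc} H.~Schultz, Semicircularity, Gaussianity and monotonicity of entropy,
{\it J. Operator Theory} {\bf 60} (2008), 125--136.

\bibitem[Sh]{Sh} D.~Shlyakhtenko, A free analogue of Shannon's problem on monotonicity of
entropy, {\it Adv. Math.} {\bf 208} (2007), 824--833.

\bibitem[ST]{ST} D.~Shlyakhtenko, T.~Tao, Fractional free convolution powers, with an appendix
by D.~Jekel, arXiv:2009.01882.

\bibitem[V2]{V2} D.~Voiculescu, The analogues of entropy and of Fisher's information measure
in free probability theory II, {\it Invent. Math.} {\bf 118} (1994), 411--440.

\bibitem[V5]{V5} D.~Voiculescu, The analogues of entropy and of Fisher's information measure
in free probability theory V, {\it Invent. Math.} {\bf 132} (1998), 189--227.

\end{thebibliography}
}

\end{document}
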